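\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}

\begin{document}
\title{Odd covers for complete hypergraphs of every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent {\bf Abstract:}
Let $b_r(n)$ be the least number of complete $r$-partite $r$-graphs that cover each $r$-subset of an $n$-set an odd number of times. Huang, Yang and Chen recently determined $b_2(n)$ and $b_3(n)$ for all $n$. For $r\ge4$, even the leading constant of $b_r(n)$ was unknown. In this paper, we first determine this constant for every $r$: with $k=\lfloor r/2\rfloor$,
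\[
 b_r(n)=\binom nk\Big/\binom{2k}{k}+O\bigl(n^{k-1/30}\bigr).
\]
Thus the rank lower bound is asymptotically tight. It follows that odd covers are asymptotically at most half as large as Graham--Pollak partitions in every uniformity, which answers, for large $n$, a question of Buchanan et al.\ that Leader and Tan left open for $r\ge5$. We then show that for every $r\ge4$ the rank bound is exceeded by $\Omega(n^{k/2})$, whereas for $r=2,3$ it is exceeded by at most one.
\end{quote}

\section{Introduction}
Throughout, $K_n^{(r)}$ is the complete $r$-graph on $n\ge r$ vertices and $[n]=\{1,\dots,n\}$. The uniformity $r$ is fixed, and implied constants depend only on $r$. Given pairwise disjoint sets $A_1,\dots,A_r$, the \emph{complete $r$-partite $r$-graph} with these parts consists of all $r$-sets with one vertex in each part. For $r=2$ it is called a \emph{biclique}.

Let $f_r(n)$ be the least number of complete $r$-partite $r$-graphs that partition the edges of $K_n^{(r)}$. Graham and Pollak~\cite{GP} proved that $f_2(n)=n-1$. Alon proved that $f_3(n)=n-2$ and found the order of magnitude of $f_r(n)$ in general.

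\begin{theorem}[Alon~\cite{Alon}]\label{thm:alon}
Let $r\ge2$ and $k=\lfloor r/2\rfloor$. Then
\[
 (2-o(1))\binom nk\Big/\binom{2k}{k}\le f_r(n)\le(1+o(1))\binom nk .
\]
\end{theorem}

The upper bound has since been improved, see~\cite{LMT,LT18,Babu}, but the asymptotic value of $f_r(n)$ is not known for any $r\ge4$.

An \emph{odd cover} of $K_n^{(r)}$ is a family of complete $r$-partite $r$-graphs such that each edge lies in an odd number of them. We write $b_r(n)$ for the least size of an odd cover. A partition is an odd cover, so $b_r(n)\le f_r(n)$. The problem of finding $b_2(n)$ is due to Babai and Frankl~\cite{BF}. After work of Radhakrishnan, Sen and Vishwanathan~\cite{RSV}, Buchanan et al.~\cite{B23,B26}, and Leader and Tan~\cite{LT26}, the cases $r=2,3$ were completed by Huang, Yang and Chen.

\begin{theorem}[Huang, Yang and Chen~\cite{HYC}]\label{thm:HYC}
For every $n\ge2$,
\[
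 b_3(n+1)=b_2(n)=
 \begin{cases}
 n/2+1, & n\equiv4,6\pmod 8\text{ or } n=10,\\
 \lceil n/2\rceil, & \text{otherwise.}
 \end{cases}
\]
\end{theorem}

These values lie within one of a lower bound given by matrix rank, and that bound is available in every uniformity. Let $\rho_k(n)$ be the $\F_2$-rank of the \emph{disjointness matrix}, whose rows and columns are indexed by the $k$-subsets of $[n]$ and whose $(S,T)$ entry is $1$ exactly when $S\cap T=\emptyset$. Then
\begin{equation}\label{eq:rank}
 b_{2k+1}(n+1)=b_{2k}(n)\ge\rho_k(n)\Big/\binom{2k}{k},
 \qquad \rho_k(n)=\binom nk-O(n^{k-1});
\end{equation}
see Section~\ref{sec:poly}. For even $r\ge4$, the best upper bound we know of is the following. It is proved in~\cite{LT26} for $r=4$, and the extension to larger $r$ is indicated there.

\begin{theorem}[Leader and Tan~\cite{LT26}]\label{thm:LT}
For every $k\ge2$, $b_{2k}(n)\le(2^{-k}+o(1))\binom nk$.
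\end{theorem}

So $b_4(n)$ was known to lie between about $n^2/12$ and $n^2/8$, and the ratio of the two bounds grows exponentially with $k$. Buchanan et al.~\cite{B23} asked whether $b_r(n)<f_r(n)$ for hypergraphs. Leader and Tan~\cite{LT26} proved this for $r=3,4$ and large $n$, and left all $r\ge5$ open.

\vskip 2mm
Our first main result determines $b_r(n)$ asymptotically for every $r$.

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $k=\lfloor r/2\rfloor$. Then
\[
 b_r(n)=\binom nk\Big/\binom{2k}{k}+O\bigl(n^{k-1/30}\bigr).
\]
In particular, $b_4(n)$ and $b_5(n)$ are both $(1+o(1))n^2/12$.
\end{theorem}

The construction has two parts. In Subsection~\ref{sub:identity} we give an identity in which a single product of $2k$ factors handles $\frac12\binom{2k}{k}$ separate covering tasks, one for each way of splitting the factors into two halves. The identity also produces unwanted terms. In Subsection~\ref{sub:random} we label bicliques at random so that these terms can be cancelled at negligible cost. Merging several products and then correcting the cross terms in bulk is the idea of Pan's trilinear aggregation for matrix multiplication~\cite{Pan}; see~\cite{SB} for a recent development of it.

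Theorems~\ref{thm:alon} and~\ref{thm:main} together answer the question of Buchanan et al.\ for all $r$ and large $n$.

\begin{corollary}
For every $r\ge2$, $b_r(n)\le(\frac12+o(1))f_r(n)$. In particular, $b_r(n)<f_r(n)$ for all sufficiently large $n$.
\end{corollary}

In view of Theorems~\ref{thm:HYC} and~\ref{thm:main}, one might expect the rank bound to be exact up to an additive constant in every uniformity. Our second main result shows that this fails for every $r\ge4$.

\begin{theorem}\label{thm:gap}
For every $k\ge2$ there is $c_k>0$ such that, for all sufficiently large $n$,
\[
 b_{2k+1}(n+1)=b_{2k}(n)\ge\rho_k(n)\Big/\binom{2k}{k}+c_kn^{k/2}.
\]
\end{theorem}

We do not determine $b_r(n)$ exactly for $r\ge4$. The two theorems place its excess over the rank bound between $\Omega(n^{k/2})$ and $O(n^{k-1/30})$. The exponent $1/30$ has not been optimized.

\section{The polynomial formulation}\label{sec:poly}
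For a vertex set $V$, let
\[
 \A=\F_2[x_v:v\in V]/(x_v^2:v\in V),
\]
and let $\A_r$ be its homogeneous part of degree $r$. We identify an $r$-graph with the sum of the monomials $\prod_{v\in S}x_v$ over its edges $S$, so that addition in $\A_r$ is symmetric difference. For $A\subseteq V$, put $x(A)=\sum_{v\in A}x_v$, and let $e_r(A)$ be the complete $r$-graph on $A$, with $e_0(A)=1$. We have
\begin{equation}\label{eq:basic}
 x(A)^2=0,\qquad x(A)e_{2s}(A)=(2s+1)e_{2s+1}(A)=e_{2s+1}(A).
\end{equation}

\begin{definition}
A \emph{block} is a product $x(A_1)\cdots x(A_r)$ with $A_1,\dots,A_r$ pairwise disjoint. The \emph{cost} $\beta(P)$ of $P\in\A_r$ is the least number of blocks in $\A_r$ whose sum is $P$.
\end{definition}

The nonzero blocks are exactly the complete $r$-partite $r$-graphs. Hence $b_r(n)=\beta(e_r([n]))$. Clearly $\beta(P+Q)\le\beta(P)+\beta(Q)$.

The next two lemmas give~\eqref{eq:rank}. The first is stated in~\cite{HYC} and proved there for $k=1$; the inequality ``$\ge$'' is from~\cite{LT26}.

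\begin{lemma}\label{lem:odd}
For $k\ge1$ and $n\ge2k$, $b_{2k+1}(n+1)=b_{2k}(n)$.
\end{lemma}

\begin{proof}
Let $V=[n]$ and $V'=[n+1]$. In an expression of $e_{2k+1}(V')$ as a sum of blocks, take the coefficient of $x_{n+1}$. Each block gives a block or zero, and the sum gives $e_{2k}(V)$. This proves ``$\ge$''.

Conversely, $e_{2k+1}(V')=x(V')e_{2k}(V)$ by~\eqref{eq:basic}. Since $x(A_i)^2=0$, multiplying a block $x(A_1)\cdots x(A_{2k})$ by $x(V')$ gives the block with the additional part $V'\setminus(A_1\cup\dots\cup A_{2k})$. This proves ``$\le$''.
\end{proof}

The second lemma is the standard rank argument, see~\cite{Alon,NW}, carried out over $\F_2$.

\begin{lemma}\label{lem:rank}
For $k\ge1$ and $n\ge2k$,
\[
 \binom{2k}{k}b_{2k}(n)\ge\rho_k(n)\ge\binom nk-\sum_{i<k}\binom ni .
\]
\end{lemma}

\begin{proof}
To a $2k$-graph assign the matrix, indexed by $k$-sets, whose $(S,T)$ entry is $1$ exactly when $S\cup T$ is an edge. This assignment is linear and takes $K_n^{(2k)}$ to the disjointness matrix. The matrix of a block is a sum of $\binom{2k}{k}$ matrices of rank at most one, one for each choice of the $k$ parts met by $S$. This gives the first inequality.

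The $(S,T)$ entry of the disjointness matrix is congruent modulo $2$ to
\[
 2^{|S\cap T|}=\sum_{|R|\le k}\mathbf 1_{R\subseteq S}\,\mathbf 1_{R\subseteq T}.
\]
The terms with $|R|=k$ add up to the identity matrix, and each other term has rank one. This gives the second inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
The case $k=1$ follows from Theorem~\ref{thm:HYC}. By Lemmas~\ref{lem:odd} and~\ref{lem:rank}, it remains to prove the upper bound for $r=2k$ with $k\ge2$. In this section $q$ is a positive integer, and
\[
 G=\frac12\binom{2k}{k},\qquad \W=[G]\times[q],\qquad W=|\W|=Gq.
\]

\subsection{An aggregation identity}\label{sub:identity}
Take commuting indeterminates $Y^0_{w,i},Y^1_{w,i}$ over $\F_2$, for $w\in\W$ and $i\in[k]$. In this section, a \emph{monomial} is a product of $2k$ distinct indeterminates. A \emph{formal block} is a product of $2k$ sums of indeterminates in which no indeterminate is used twice. It expands into a sum of distinct monomials.

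For a monomial $\mu$, let $c_w(i)\in\{0,1,2\}$ count how many of $Y^0_{w,i},Y^1_{w,i}$ divide $\mu$. Let $h(\mu)$ be the number of $w$ for which the function $c_w$ is not constant on $[k]$, so that $0\le h(\mu)\le 2k$. We call $\mu$ \emph{balanced} if $h(\mu)=0$. For $\alpha\in\{0,1\}^k$, write $\bar\alpha_i=1-\alpha_i$ and
\[
 F_{w,\alpha}=\prod_{i=1}^kY^{\alpha_i}_{w,i},\qquad
 P_w=\prod_{i=1}^kY^0_{w,i}Y^1_{w,i}.
\]
Since monomials have degree $2k$, the balanced ones are the $P_w$ and the products $F_{w,\alpha}F_{w',\alpha'}$ with $w\ne w'$.

\begin{lemma}\label{lem:identity}
There are $2^{k-1}q+G$ formal blocks whose sum is $\sum_{w\in\W}P_w+U$, where $U$ is a sum of distinct unbalanced monomials.
\end{lemma}

\begin{proof}
We use two kinds of formal blocks. First, for $g\in[G]$, let
\[
 B_g=\prod_{i=1}^k\Bigl(\sum_{j=1}^qY^0_{(g,j),i}\Bigr)\Bigl(\sum_{j=1}^qY^1_{(g,j),i}\Bigr).
\]
For each $i$, a monomial of $B_g$ contains one indeterminate with superscript $0$ and one with superscript $1$. So the sum of the balanced monomials of $B_g$ is
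\begin{equation}\label{eq:B}
 \sum_{j=1}^qP_{(g,j)}+\sum_{\alpha:\,\alpha_1=0}\ \sum_{j=1}^q\ \sum_{j'\ne j}F_{(g,j),\alpha}F_{(g,j'),\bar\alpha}.
\end{equation}
The condition $\alpha_1=0$ ensures that each monomial is listed once.

Second, let $I_1,\dots,I_G$ be the $k$-subsets of $[2k]$ containing $1$, and let $I_g^c=[2k]\setminus I_g$. The $2G$ sets $I_g,I_g^c$ are all distinct. For each $j\in[q]$ and each $\alpha$ with $\alpha_1=0$, we build a formal block $H_{j,\alpha}$ whose factors are numbered $1,\dots,2k$. Start with $2k$ empty sums. For every $g\in[G]$ and $i\in[k]$,
\begin{itemize}
\item add $Y^{\alpha_i}_{(g,j),i}$ to the factor numbered by the $i$th element of $I_g$;
\item add $\sum_{j'\ne j}Y^{\bar\alpha_i}_{(g,j'),i}$ to the factor numbered by the $i$th element of $I_g^c$.
\end{itemize}
Each $w\in\W$ contributes exactly $k$ indeterminates to $H_{j,\alpha}$. They lie in the factors numbered by $I_g$ if $w=(g,j)$, and in those numbered by $I_g^c$ if $w=(g,j')$ with $j'\ne j$. A balanced monomial of $H_{j,\alpha}$ must therefore consist of all the indeterminates contributed by two elements of $\W$ that occupy complementary sets of factors. This happens exactly for the pairs $(g,j),(g,j')$ with $j'\ne j$. So the sum of the balanced monomials of $H_{j,\alpha}$ is
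\begin{equation}\label{eq:H}
 \sum_{g=1}^G\ \sum_{j'\ne j}F_{(g,j),\alpha}F_{(g,j'),\bar\alpha}.
\end{equation}

Now add all the $B_g$ and all the $H_{j,\alpha}$. The sums~\eqref{eq:H} cancel the triple sums in~\eqref{eq:B}, and the only balanced monomials left are the $P_w$.
\end{proof}

For example, when $k=2$, write $a_g,a_g'$ for the two single indeterminates and $s_g,s_g'$ for the two sums that belong to $g$. Then
\[
 H_{j,\alpha}=(a_1+a_2+a_3)(a_1'+s_2+s_3)(s_1+a_2'+s_3')(s_1'+s_2'+a_3').
\]

\subsection{A random labelling method}\label{sub:random}
Let $d\ge2$, $m=2^d$ and $D=kd$. Let $V_{w,i}$, for $w\in\W$ and $i\in[k]$, be pairwise disjoint vertex sets of size $2m$. Since $8$ divides $2m$, the complete graph on $V_{w,i}$ has an odd cover by $m$ bicliques. This case of Theorem~\ref{thm:HYC} is due to Buchanan et al.~\cite{B23}.

Call a colouring $[D]\to[k]$ \emph{equitable} if it uses each colour $d$ times. Take an equitable colouring $\chi_w$ for each $w\in\W$, and put $S_{w,i}=\chi_w^{-1}(i)$. Label the $m$ bicliques on $V_{w,i}$ bijectively by $\{0,1\}^{S_{w,i}}$. For $p\in\{0,1\}^D$, let $\bigl(A^0_{w,i}(p),A^1_{w,i}(p)\bigr)$ be the biclique labelled by the restriction of $p$ to $S_{w,i}$.

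For a polynomial $Q$ in the indeterminates, let $Q(p)\in\A$ be the result of substituting $x(A^\varepsilon_{w,i}(p))$ for each $Y^\varepsilon_{w,i}$. Define a linear map $\Phi$ by
\[
 \Phi(Q)=\sum_{p\in\{0,1\}^D}Q(p).
\]
The sets $S_{w,1},\dots,S_{w,k}$ partition $[D]$, and for fixed $p$ the sets $A^\varepsilon_{w,i}(p)$ are pairwise disjoint. Hence
\begin{equation}\label{eq:Phi}
 \Phi(P_w)=\prod_{i=1}^ke_2(V_{w,i}),\qquad
 \beta(\Phi(Q))\le2^D=m^k\quad\text{for every formal block }Q.
\end{equation}

We next bound the cost of an unbalanced monomial. For a monomial $\mu$ and $u\in[D]$, let
\[
 Z_\mu(u)=\sum_{w\in\W}c_w(\chi_w(u)).
\]
This is the number of factors $Y^\varepsilon_{w,i}$ of $\mu$ with $u\in S_{w,i}$.

\begin{lemma}\label{lem:cost}
For every monomial $\mu$, $\beta(\Phi(\mu))\le\prod_{u\in[D]}\min\{Z_\mu(u),2\}$.
\end{lemma}

\begin{proof}
If $Z_\mu(u)=0$ for some $u$, then $\mu(p)$ does not depend on $p_u$. The terms of $\Phi(\mu)$ cancel in pairs, and the cost is $0$.

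Otherwise let $T=\{u:Z_\mu(u)\ge2\}$, so that the claimed bound is $2^{|T|}$. Fix the restriction of $p$ to $T$. Each coordinate outside $T$ belongs to the set $S_{w,i}$ of exactly one factor of $\mu$. The sum of $\mu(p)$ over these coordinates is therefore a product of $2k$ linear forms, obtained by summing each factor over its own coordinates. The factor $Y^\varepsilon_{w,i}$ gives a form $x(C)$ with $C\subseteq V_{w,i}$.

Sets $C$ that come from different pairs $(w,i)$ are disjoint. If both $Y^0_{w,i}$ and $Y^1_{w,i}$ divide $\mu$, then $S_{w,i}\subseteq T$. In that case no summation takes place in these two factors, and their sets are the two sides of one biclique. So the product is a block, and $\Phi(\mu)$ is a sum of $2^{|T|}$ blocks.
\end{proof}

\begin{lemma}\label{lem:random}
Choose the $\chi_w$ independently and uniformly among the equitable colourings. If $\mu$ is a monomial with $h=h(\mu)\ge1$, then
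\[
 \E\prod_{u\in[D]}\min\{Z_\mu(u),2\}=O\bigl(m^{k-h/14}\bigr).
\]
\end{lemma}

\begin{proof}
First suppose instead that all the values $\chi_w(u)$ are independent and uniform in $[k]$. Then the $Z_\mu(u)$ are independent copies of $Z=\sum_wZ_w$, where the $Z_w$ are independent and $Z_w$ is the value of $c_w$ at a uniform element of $[k]$. Since $\mu$ has degree $2k$, we have $\E Z=2$. Let $(Z_w')$ be an independent copy of $(Z_w)$, and let $Z'=\sum_wZ_w'$. Then
\[
 \E\min\{Z,2\}=2-\tfrac12\E|Z-2|\le2-\tfrac14\E|Z-Z'|.
\]

The differences $\Delta_w=Z_w-Z_w'$ are independent, symmetric and integer-valued. Given their absolute values, their signs are independent and uniform. As $|a+b|+|a-b|\ge2|b|$, the conditional mean of $|\sum_w\Delta_w|$ is at least $\max_w|\Delta_w|$. Also, $\Pr(\Delta_w\ne0)\ge1/k$ whenever $c_w$ is not constant. Thus
\[
 \E|Z-Z'|\ge\Pr(\Delta_w\ne0\text{ for some }w)\ge1-\Bigl(1-\frac1k\Bigr)^h\ge1-e^{-h/k}\ge\frac{2h}{5k},
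\]
where the last step uses $1-e^{-y}\ge2y/5$ for $0\le y\le2$. In this model, the expectation in the lemma is therefore at most
\[
 2^D\Bigl(1-\frac{h}{20k}\Bigr)^D\le m^ke^{-hd/20}.
\]

A colouring has at most $(D+1)^k$ possible vectors of class sizes, and $(d,\dots,d)$ is the most likely one. So a uniform colouring is equitable with probability at least $(D+1)^{-k}$. Our nonnegative random variable depends on at most $2k$ colourings. Conditioning them to be equitable multiplies its expectation by at most $(D+1)^{2k^2}$. Finally, since $20\ln2<14$ and $h\ge1$,
\[
 (kd+1)^{2k^2}e^{-hd/20}=O(2^{-hd/14})=O(m^{-h/14}).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:batch}
If $W\le m^{1/28}$, then
\[
 \beta\Bigl(\sum_{w\in\W}\prod_{i=1}^ke_2(V_{w,i})\Bigr)\le W(2m)^k\Big/\binom{2k}{k}+O(m^k).
\]
\end{corollary}

\begin{proof}
Consider a monomial $\mu$ with $h(\mu)=h\ge1$. Each $w$ for which $c_w$ is a nonzero constant accounts for at least $k$ of its $2k$ factors, so there is at most one such $w$. Hence $\mu$ involves at most $h+1$ elements of $\W$, and there are $O(W^{h+1})$ such monomials.

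By Lemmas~\ref{lem:cost} and~\ref{lem:random} and linearity of expectation, we can fix equitable colourings for which the polynomial $U$ of Lemma~\ref{lem:identity} satisfies
\[
 \beta(\Phi(U))\le\sum_{h=1}^{2k}O\bigl(W^{h+1}m^{k-h/14}\bigr)=O(m^k).
\]
Here we used $W^{h+1}\le W^{2h}\le m^{h/14}$. Now apply $\Phi$ to the identity of Lemma~\ref{lem:identity}. By~\eqref{eq:Phi}, the cost in the statement is at most $(2^{k-1}q+G)m^k+O(m^k)$. Since $2^{k-1}q=2^kW/\binom{2k}{k}$, the corollary follows.
\end{proof}

\subsection{Covering the complete hypergraph}
We split the vertices into many classes and show that only the edges meeting $k$ classes in two vertices each affect the leading term. This type of reduction is used for partitions in~\cite{LT18}. We need a quantitative form of it.

\begin{lemma}\label{lem:rest}
Let $2\le s\le n$ and $t=\lfloor n/s\rfloor$. Split $[n]$ into consecutive intervals $V_1,\dots,V_{t+1}$, the first $t$ of which have size $s$. Then
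\[
 e_{2k}([n])=\sum_{I\in\binom{[t]}{k}}\prod_{i\in I}e_2(V_i)+R,
 \qquad\text{where }\ \beta(R)=O\bigl((s+t)n^{k-1}\bigr).
\]
\end{lemma}

\begin{proof}
The hypergraph $R$ consists of the $2k$-sets that do not appear in the displayed sum. We partition it into blocks. Write a $2k$-set as $v_1<\dots<v_{2k}$, and put $v_0=0$ and $v_{2k+1}=n+1$. Call $i\in[k]$ \emph{split} if $v_{2i-1}$ and $v_{2i}$ lie in different intervals.

Case 1: No index is split. Fix $v_2,v_4,\dots,v_{2k}$. Each $v_{2l-1}$ then ranges freely over the vertices that lie in the same interval as $v_{2l}$ and strictly between $v_{2l-2}$ and $v_{2l}$. So these sets form a block. If the fixed vertices lie in $k$ different intervals among $V_1,\dots,V_t$, the block is disjoint from $R$. For the other $O(sn^{k-1})$ choices, it is contained in $R$.

Case 2: Some index is split. All these sets belong to $R$. Fix the first split index $i$, the interval $V_j$ containing $v_{2i-1}$, and the $k-1$ vertices
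\[
 v_2,v_4,\dots,v_{2i-2},\qquad v_{2i+1},v_{2i+3},\dots,v_{2k-1}.
\]
There are $O(tn^{k-1})$ choices. For a choice that occurs, the other vertices range freely over disjoint sets. Indeed, $v_{2l-1}$ ranges as in Case 1 for $l<i$; the vertex $v_{2i-1}$ is any vertex of $V_j$ larger than $v_{2i-2}$; the vertex $v_{2i}$ is any vertex with $\max V_j<v_{2i}<v_{2i+1}$; and for $l>i$, the vertex $v_{2l}$ is any vertex strictly between $v_{2l-1}$ and $v_{2l+1}$. So each choice gives one block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be large, and let $m$ be the power of $2$ with $n^{14/15}/2<m\le n^{14/15}$. Put $t=\lfloor n/(2m)\rfloor$, and let $W$ be the largest multiple of $G$ that is at most $m^{1/28}$. Then $t=\Theta(n^{1/15})$ and $W=\Theta(n^{1/30})$. Apply Lemma~\ref{lem:rest} with $s=2m$.

From $\binom{[t]}{k}$, repeatedly remove a batch of $W$ pairwise disjoint sets, for as long as this is possible. We obtain at most $\binom tk/W$ batches, and Corollary~\ref{cor:batch} applies to each of them. Among the sets left over, a maximal disjoint family has fewer than $W$ members, and its union meets every set left over. So at most $kW\binom{t-1}{k-1}$ sets $I$ are left. For each of them, multiplying out the biclique covers shows that $\prod_{i\in I}e_2(V_i)$ has cost at most $m^k$. Using $2mt\le n$, we get
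\begin{align*}
 b_{2k}(n)&\le\binom tk(2m)^k\Big/\binom{2k}{k}
 +O\Bigl(\frac{t^km^k}{W}+Wt^{k-1}m^k+(m+t)n^{k-1}\Bigr)\\
 &\le\frac{n^k}{k!}\Big/\binom{2k}{k}+O\bigl(n^{k-1/30}\bigr).
\end{align*}
Since $n^k/k!=\binom nk+O(n^{k-1})$, this is the required upper bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}
We show that the products of $k$ parts of the blocks in an odd cover must satisfy many linear relations. The argument needs one identity for minors in characteristic $2$. For an invertible $4\times4$ matrix, it expresses the classical fact that the exterior square has Dickson invariant zero.

Fix $k\ge2$. For a $2k\times2k$ matrix $M$, let $M[I,J]$ be the minor with row set $I$ and column set $J$. Put
\[
 I_0=\{5,\dots,k+2\},\qquad J_0=\{k+3,\dots,2k\};
\]
both sets are empty when $k=2$. For $a\in\{2,3,4\}$, put $T_a=\{1,a\}$ and $T_a'=[4]\setminus T_a$.

\begin{lemma}\label{lem:minors}
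Every $2k\times2k$ matrix $M$ over a field of characteristic $2$ satisfies
\[
 \sum_{a=2}^4\sum_{b=2}^4M[I_0\cup T_a,\,J_0\cup T_b']\;M[I_0\cup T_a',\,J_0\cup T_b]=0.
\]
\end{lemma}

\begin{proof}
Let $k=2$ and expand the minors. For a permutation $\sigma$ of $[4]$, the term $\prod_iM(i,\sigma(i))$ appears once for each $a$ with $1\notin\sigma(T_a)$. There is no such $a$ if $\sigma(1)=1$, and there are two otherwise. So the sum vanishes.

For $k>2$, it is enough to treat a matrix of independent indeterminates. Its submatrix with rows $I_0$ and columns $J_0$ is invertible over the field of rational functions. Let $M'$ be the $4\times4$ Schur complement of this submatrix in the submatrix with rows $I_0\cup[4]$ and columns $J_0\cup[4]$. For all $2$-sets $T,T'\subseteq[4]$,
\[
 M[I_0\cup T,J_0\cup T']=M[I_0,J_0]\,M'[T,T'].
\]
The identity now follows from the case $k=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
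The equality is Lemma~\ref{lem:odd}. For the inequality, we first reduce to even $n$. Suppose that $n$ is odd and that $R$ is a $(k-1)$-set. In any column of the disjointness matrix, the rows $R\cup\{v\}$ with $v\notin R$ contain $0$ or $n-2k+1$ ones, so these rows sum to zero. Hence the rows indexed by subsets of $[n-1]$ span all the rows. The same holds for columns, and so $\rho_k(n)=\rho_k(n-1)$. Deleting a vertex gives $b_{2k}(n)\ge b_{2k}(n-1)$. We may therefore assume that $n$ is even.

Write $e_r=e_r([n])$. Let $N=b_{2k}(n)$ and $E=\binom{2k}{k}N-\rho_k(n)$. We must show that $E=\Omega(n^{k/2})$. Take an odd cover
\[
 e_{2k}=\sum_{j=1}^N\prod_{a=1}^{2k}x(A_{j,a}),
\]
and put $X_{j,I}=\prod_{a\in I}x(A_{j,a})$ for each $k$-set $I\subseteq[2k]$. On the space of functions $\kappa:[N]\times\binom{[2k]}{k}\to\F_2$, define a linear map to $\A_k$ by
\[
 \Psi(\kappa)=\sum_{l,J}\kappa(l,J)X_{l,J^c}.
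\]
In characteristic $2$, the partial derivatives $\partial/\partial x_v$ are well-defined derivations of $\A$. The derivatives of $e_{2k}$ with respect to $k$ distinct variables are the rows of the disjointness matrix. By the product rule, they lie in the image of $\Psi$. Therefore
\begin{equation}\label{eq:kernel}
 \dim\ker\Psi\le E.
\end{equation}

For $A\subseteq[n]$, let $\partial_A$ be the sum of $\partial/\partial x_v$ over $v\in A$ if $|A|$ is even, and over $v\notin A$ if $|A|$ is odd. We have $\partial e_{2s}/\partial x_v=e_{2s-1}+x_ve_{2s-2}$ for $s\ge1$. As $n$ is even, this and~\eqref{eq:basic} give, for either parity of $|A|$,
\begin{equation}\label{eq:derivative}
 \partial_Ae_{2s}=x(A)e_{2s-2},\qquad
 \partial_Ax(B)=\langle A,B\rangle:=|A\cap B|+|A||B|\in\F_2.
\end{equation}
Identifying sets with vectors in $\F_2^n$, the form $\langle\cdot,\cdot\rangle$ is bilinear and satisfies $\langle A,A\rangle=0$. For $j,l\in[N]$, let $M_{jl}$ be the $2k\times2k$ matrix with entries $M_{jl}(a,b)=\langle A_{j,a},A_{l,b}\rangle$.

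We apply $\prod_{a\in I}\partial_{A_{j,a}}$ to $e_{2k}$ in two ways. Using the cover, we get $\sum_{l,J}M_{jl}[I,J]X_{l,J^c}$, because permanents equal determinants over $\F_2$. Using~\eqref{eq:derivative}, each derivation in turn either changes the factor $e_{2s}$ into $e_{2s-2}$ times a linear factor, or replaces an earlier linear factor by an entry of $M_{jj}$. The term in which the second option is never taken is $X_{j,I}$. All other terms vanish if $M_{jj}=0$, and in any case they lie in the space
\[
 \mathcal L=\sum_{1\le s\le k/2}e_{2s}\A_{k-2s},\qquad\dim\mathcal L=O(n^{k-2}).
\]
Consequently, the functions
\[
 \kappa_{j,I}(l,J)=M_{jl}[I,J]+\mathbf 1_{\{l=j,\ J=I^c\}}
\]
all lie in $\Psi^{-1}(\mathcal L)$, and $\kappa_{j,I}\in\ker\Psi$ whenever $M_{jj}=0$. We now count the indices $j$ in two cases. Let $\delta_j$ be the $j$th unit vector of $\F_2^N$.

Case 1: $M_{jj}\ne0$. The diagonal of $M_{jj}$ is zero, so we may number the parts of each such block so that $M_{jj}(1,2)=1$. Let $I=[k]$ and $K=\{2\}\cup I^c$. Define a bilinear map $\Gamma_1:\F_2^n\times\Psi^{-1}(\mathcal L)\to\F_2^N$ by
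\[
 \Gamma_1(A,\kappa)_l=\sum_{b\in K}\langle A,A_{l,b}\rangle\,\kappa(l,K\setminus\{b\}).
\]
Take $A=A_{j,1}$ and $\kappa=\kappa_{j,I}$. The minors contribute the Laplace expansion of a determinant of order $k+1$ in which row $1$ of $M_{jl}$ is repeated, and this is zero. The indicator contributes only for $l=j$ and $b=2$, where it gives $1$. Thus $\Gamma_1(A_{j,1},\kappa_{j,I})=\delta_j$. By~\eqref{eq:kernel}, the values of $\Gamma_1$ span a space of dimension at most $n(E+\dim\mathcal L)$. So at most this many indices fall under Case 1.

Case 2: $M_{jj}=0$. Define a bilinear map $\Gamma_2:\ker\Psi\times\ker\Psi\to\F_2^N$ by
\[
 \Gamma_2(\kappa,\kappa')_l=\sum_{b=2}^4\kappa(l,J_0\cup T_b')\,\kappa'(l,J_0\cup T_b).
\]
We claim that
\[
 \sum_{a=2}^4\Gamma_2\bigl(\kappa_{j,I_0\cup T_a},\,\kappa_{j,I_0\cup T_a'}\bigr)=\delta_j.
\]
For $l\ne j$, the $l$th coordinate vanishes by Lemma~\ref{lem:minors} applied to $M_{jl}$. For $l=j$, all the minors vanish. The indicators then contribute $1$ for each of the three pairs with $a=b$, so the coordinate is $1$. This proves the claim. The values of $\Gamma_2$ span a space of dimension at most $E^2$, so at most $E^2$ indices fall under Case 2.

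Adding the two cases gives
\[
 N\le E^2+nE+O(n^{k-1}).
\]
By Lemma~\ref{lem:rank}, $N=\Omega(n^k)$. Hence $E=\Omega(\min\{n^{k/2},n^{k-1}\})=\Omega(n^{k/2})$, as $k\ge2$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Alon} N. Alon, Decomposition of the complete $r$-graph into complete $r$-partite $r$-graphs, \emph{Graphs Combin.} 2 (1986), 95--100.

\bibitem{BF} L. Babai and P. Frankl, \emph{Linear Algebra Methods in Combinatorics}, University of Chicago, 1992.

\bibitem{Babu} A. Babu, New bounds on the Graham--Pollak theorem for hypergraphs, arXiv:2607.15658.

\bibitem{B26} C. Buchanan, A. Clifton, E. Culver, P. Frankl, J. Nie, K. Ozeki, P. Rombach and M. Yin, On odd covers of cliques and disjoint unions, \emph{J. Graph Theory} (2026); arXiv:2408.08598.

\bibitem{B23} C. Buchanan, A. Clifton, E. Culver, J. Nie, J. O'Neill, P. Rombach and M. Yin, Odd covers of graphs, \emph{J. Graph Theory} 104 (2023), 420--439.

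\bibitem{GP} R. L. Graham and H. O. Pollak, On the addressing problem for loop switching, \emph{Bell System Tech. J.} 50 (1971), 2495--2519.

\bibitem{HYC} T. Huang, J. Yang and Y. Chen, Odd covers for complete graphs and complete 3-graphs, arXiv:2607.07448.

\bibitem{LMT} I. Leader, L. Mili\'cevi\'c and T. S. Tan, Decomposing the complete $r$-graph, \emph{J. Combin. Theory Ser. A} 154 (2018), 21--31.

\bibitem{LT18} I. Leader and T. S. Tan, Improved bounds for the Graham--Pollak problem for hypergraphs, \emph{Electron. J. Combin.} 25(1) (2018), P1.4.

\bibitem{LT26} I. Leader and T. S. Tan, Odd covers of complete graphs and hypergraphs, arXiv:2408.05053.

\bibitem{NW} N. Nisan and A. Wigderson, Lower bounds on arithmetic circuits via partial derivatives, \emph{Comput. Complexity} 6 (1996), 217--234.

\bibitem{Pan} V. Y. Pan, Strassen's algorithm is not optimal: trilinear technique of aggregating, uniting and canceling for constructing fast algorithms for matrix operations, \emph{Proc. 19th FOCS} (1978), 166--176.

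\bibitem{RSV} J. Radhakrishnan, P. Sen and S. Vishwanathan, Depth-3 arithmetic circuits for $S_n^2(X)$ and extensions of the Graham--Pollack theorem, \emph{Proc. FSTTCS} (2000); arXiv:cs/0110031.

\bibitem{SB} E. Solomonik and M. Bl\"aser, Simultaneous matrix multiplication by tensor contraction aggregation, arXiv:2610.26563.

\end{thebibliography}

\end{document}
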